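\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage{amssymb}
\usepackage[british]{babel}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{remark}{\begin{rem}}{\hfill$\lozenge$\end{rem}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\conv}{conv}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\rmo}{\mathrm{o}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\LM}{L_{\mathrm{M},s}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\defeq}{\mathrel{\mathop:}=}

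\begin{document}

\title[Path Laplacian operators on quasi-transitive graphs]{Path Laplacian
operators on quasi-transitive graphs: global asymptotics of diffusion and
superdiffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the diffusion equation generated by the Mellin transform
$\sum_k k^{-s}L_k$ of the $k$-path Laplacians on an infinite quasi-transitive
graph. The transform exists exactly when the graph has polynomial growth of
some degree $D<s$. For every such graph and every such $s$ we find the
long-time behaviour of the fundamental solution, with a relative error that
tends to zero uniformly over all vertices. The process is superdiffusive if
and only if $s\le D+2$, and it spreads like $\sqrt{t\ln t}$ when $s=D+2$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Transport on a network need not be confined to its edges. To model hops of
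every length, Estrada, Hameed, Hatano and Langer \cite{PartI} combined the
$k$-path Laplacians $L_k$, which couple vertices at distance $k$, into the
Mellin transform $\LM=\sum_{k\ge1}k^{-s}L_k$. They analysed the equation
$u'=-\LM u$ on the infinite path. Estrada, Hameed, Langer and Puchalska
\cite{PartII} then treated the square lattice. Their main theorem
\cite[Theorem~4.7]{PartII} gives a limiting profile for the fundamental
solution, on the scale $t^{1/(s-2)}$ if $2<s<4$ and on the scale $t^{1/2}$ if
$s>4$. It leaves out $s=4$, and its proof uses the Fourier transform of
$\ZZ^2$. Moreover, its error term is additive, so it determines the solution
to leading order only within a bounded multiple of the scale.

More is known from the theory of random walks. On $\ZZ^D$, asymptotics with
an additive error follow for all $s>D$ from the classical local limit theorem
\cite{Rva}. Agbor, Molchanov and Vainberg \cite{AMV} obtained a relative
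error on the whole lattice in the stable range, and Molchanov and Vainberg
\cite{MV} treated power tails with finite variance. Both papers require a
smooth dependence of the jump rates on the direction, which fails for the
graph distance when $D\ge2$. In dimension one, uniform approximations by a
Gaussian term plus a `one big jump' term are classical \cite{Nag}; see Berger,
Birkner and Yuan \cite{BBY} for local versions that include the critical
exponent. Homogenization at that exponent, for random conductances on $\ZZ^D$,
is studied in \cite{BD,CGW}.

Beyond lattices, local limit theorems were proved by Alexopoulos \cite{Alex}
for walks with bounded steps on groups of polynomial growth, and by B\'enard
and Breuillard \cite{BB} on nilpotent Lie groups under moment conditions. For
long-range walks the order of magnitude of the return probability is known,
also at the critical exponent \cite{MSC,SCZheng,SCZhang}. The work closest to
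ours is that of Chen, Kumagai, Saloff-Coste, Wang and Zheng \cite{CKSWZ}, who
prove a local limit theorem for a large class of stable-like walks on
torsion-free nilpotent groups. For the present problem this corresponds to
Cayley graphs of such groups, to $D<s<D+2$, and to distances of the order of
the scale.

Our aim is to settle the problem for all quasi-transitive graphs, all
admissible $s$ and all distances. The result is Theorem~\ref{th:main}. If
$\LM$ exists, then the graph has polynomial growth of some degree $D<s$. Let
$a$ be $t^{1/(s-D)}$, $\sqrt{t\ln t}$ or $\sqrt t$ according as $s$ is smaller
than, equal to or larger than $D+2$. We show that, as $t\to\infty$, the
fundamental solution satisfies
\[
  p_t(x,y)\sim\begin{cases}
    \kappa a^{-D}F\bigl(z_a(x,y)\bigr), & s<D+2,\\[0.5ex]
    \kappa a^{-D}F\bigl(z_a(x,y)\bigr)+t\bigl(a+d(x,y)\bigr)^{-s}, & s\ge D+2,
  \end{cases}
\]
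uniformly over all pairs of vertices. Here $\kappa$ is a constant, $z_a(x,y)$
is the rescaled displacement in the Carnot group associated with the graph,
and $F$ is a stable density or a heat kernel on that group. The delicate
region is the one where the two terms in the second line compete. On a
lattice one reaches it by exponential tilting, but characters of a nilpotent
group see only its abelianization. We use instead a chaining argument, which
turns an additive error of power type into a small relative error
(Lemma~\ref{le:cross}).

Section~\ref{sec:prelim} collects the results that we quote. In
Section~\ref{sec:evolution} we describe the graph at large scales and prove
basic bounds for the solution. Section~\ref{sec:asymp} contains the asymptotic
analysis, the main theorem and its explicit form on $\ZZ^D$
(Corollary~\ref{co:lattice}).

\section{Preliminaries}
\label{sec:prelim}

\noindent
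Throughout, $\Gamma=(V,E)$ is an infinite, connected, locally finite graph
which is \emph{quasi-transitive}, i.e.\ $\Aut(\Gamma)$ has finitely many
orbits on $V$. We write $d$ for the graph distance and $B(x,r)$ for closed
balls. The $k$-path Laplacian is $(L_kf)(x)=\sum_{d(x,y)=k}(f(x)-f(y))$. For
real $s$ we put $J(x,y)=d(x,y)^{-s}$ if $x\ne y$, $J(x,x)=0$, and
\[
  (Lf)(x)\defeq(\LM f)(x)=\sum_{y\in V}J(x,y)\bigl(f(x)-f(y)\bigr).
\]
This is defined on finitely supported functions precisely when
\begin{equation}\label{summable}
  \sum_{y\in V}J(x,y)<\infty,\qquad x\in V.
\end{equation}
Condition \eqref{summable} implies $\#B(x,r)\le1+Cr^s$, so the following
theorem applies.

\begin{theorem}\label{th:structure}{\rm\cite{Gro,Tro,Los}}
If $\Gamma$ has polynomial growth, then there are a closed subgroup $G$ of
$\Aut(\Gamma)$ with finitely many orbits on $V$ and a compact open normal
subgroup $K$ of $G$ such that $G/K$ is isomorphic to a cocompact lattice
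$\Lambda$ in a simply connected nilpotent Lie group $N$.
\end{theorem}

Indeed, $\Aut(\Gamma)$ is a compactly generated, totally disconnected group of
polynomial growth. By \cite[Theorem~2]{Los} its quotient by some compact
normal subgroup is a Lie group, hence discrete. By \cite{Gro} this quotient
has a torsion-free nilpotent subgroup $\Lambda$ of finite index, and $N$ is
the Malcev completion of $\Lambda$. Any $G$ and $K$ as in the theorem may be
used below.

We recall some facts about $N$; see \cite{Pan,Bre}. Identify $N$ with its Lie
algebra by the exponential map. Write $N=N_1\oplus\dots\oplus N_q$, where
$N_j\oplus\dots\oplus N_q$ is the $j$th term of the lower central series. Let
$z^{(j)}$ be the component of $z$ in $N_j$, fix a Euclidean norm $|\cdot|$, and
set
\[
  \delta_rz=\sum_jr^jz^{(j)},\qquad
  \langle z\rangle=\max_j|z^{(j)}|^{1/j},\qquad
  D=\sum_jj\dim N_j.
\]
By the Baker--Campbell--Hausdorff formula, the rescaled product
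\[
  z\cdot_rw\defeq\delta_{1/r}(\delta_rz\cdot\delta_rw)
\]
is a \emph{polynomial in $z$, $w$ and $1/r$}. We use this repeatedly; for
instance, it gives
$\langle z\cdot w\rangle\le C(1+\langle z\rangle+\langle w\rangle)$. At
$r=\infty$ we obtain the Carnot product $z*w$, for which the dilations are
automorphisms. For each of these products, the inverse of $z$ is $-z$, lines
through $0$ are subgroups, $z\mapsto z^{(1)}$ is a homomorphism, and Lebesgue
measure is bi-invariant. By Guivarc'h's theorem \cite{Gui}, the word length of
$\lambda\in\Lambda$ is comparable to $\langle\lambda\rangle$.

A norm $\|\cdot\|$ on $N_1$ defines the \emph{Carnot--Carath\'eodory norm}
\[
  |z|_\bullet=\inf\Bigl\{\sum_i\|v_i\|:\ z=v_1*\dots*v_k,\ v_i\in N_1,\ k\in\NN\Bigr\}.
\]
It is even, subadditive for $*$ and comparable to $\langle z\rangle$, and it
satisfies $|\delta_rz|_\bullet=r|z|_\bullet$ and $\|z^{(1)}\|\le|z|_\bullet$.
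In particular,
\begin{equation}\label{ccholder}
  \bigl||z|_\bullet-|z'|_\bullet\bigr|\le|(-z)*z'|_\bullet
  \le C(1+|z|)^M|z-z'|^{1/q},\qquad|z-z'|\le1.
\end{equation}
Here and below $c$, $C$ and $M$ are positive constants whose values may
change. They never depend on the time or on the vertices.

For $w\in N$ let $X^r_wf(z)=\frac{\rd}{\rd\tau}f(z\cdot_r\tau w)|_{\tau=0}$ and
$X_w=X_w^\infty$. For a symmetric tensor $A$ over $N_1$ define $\Delta_A$ by
linearity from $\Delta_{v\otimes v}=X_v^2$. If $A$ is positive definite, let
$|\cdot|_A$ be the Carnot--Carath\'eodory norm that belongs to
$\|v\|=(v^{\mathsf T}A^{-1}v)^{1/2}$. Let $\cS$ be the Schwartz space of $N$.

\begin{theorem}\label{th:heat}{\rm\cite{FS,VSC,Var}}
Let $A$ be positive definite. The heat semigroup of $\Delta_A$ is given by
\[
  e^{\tau\Delta_A}f(z)=\int_Nf(z*w)F_\tau(w)\,\rd w,\qquad
  F_\tau(w)=\tau^{-D/2}F(\delta_{1/\sqrt\tau}\,w),
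\]
with an even probability density $F\in\cS$. For each $\gamma\in(0,1)$ there
is $C_\gamma$ such that
\begin{equation}\label{gauss}
  C_\gamma^{-1}e^{-(1+\gamma)|z|_A^2/4}\le F(z)\le C_\gamma e^{-(1-\gamma)|z|_A^2/4},
  \qquad z\in N.
\end{equation}
\end{theorem}

The first statement is in \cite[Chapter~1]{FS}. The upper bound in
\eqref{gauss} is \cite[Theorem~IV.4.2]{VSC}, and the lower bound is from
\cite{Var}.

\section{Existence and time evolution of the Mellin transform on a
quasi-transitive graph}
\label{sec:evolution}

\noindent
Assume that $\Gamma$ has polynomial growth. Let $[g]\in\Lambda$ be the image of
$g\in G$, and let $o_1,\dots,o_n$ represent the orbits of $G$. Vertex
stabilizers are compact and $\Lambda$ is torsion-free, so the stabilizers lie
in $K$. Hence, given $\chi_1,\dots,\chi_n\in N_1$, we can define
\[
  \pi(go_i)\defeq[g]\cdot\chi_i,\qquad
  \xi(x,y)\defeq\pi(x)^{-1}\cdot\pi(y),\qquad
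  z_r(x,y)\defeq\delta_{1/r}\xi(x,y).
\]
The $\chi_i$ will be fixed in Lemma~\ref{le:moments}. The function $\xi$ is
$G$-invariant and antisymmetric, and $z_r(x,y)\cdot_rz_r(y,y')=z_r(x,y')$. The
Milnor--\v{S}varc lemma and Guivarc'h's theorem give
\begin{equation}\label{qi}
  c\langle\xi(x,y)\rangle\le d(x,y)\le C\bigl(1+\langle\xi(x,y)\rangle\bigr).
\end{equation}

The set $V_0=\bigcup_iKo_i$ is finite, and its translates $gV_0$,
$[g]\in\Lambda$, partition $V$. Let $\Omega$ be a bounded Borel fundamental
domain for the left action of $\Lambda$ on $N$, and let
\[
  \kappa\defeq\operatorname{vol}(\Omega)/\#V_0
\]
be the volume per vertex. Cut each $[g]\cdot\Omega$ into pieces $\Omega_y$,
$y\in gV_0$, of volume $\kappa$. For fixed $x$ and $r\ge1$ the \emph{cells}
$\Omega_r(x,y)\defeq\delta_{1/r}(\pi(x)^{-1}\cdot\Omega_y)$, $y\in V$, partition
$N$, and
\begin{equation}\label{cells}
  \operatorname{vol}\Omega_r(x,y)=\kappa r^{-D},\qquad
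  \Omega_r(x,y)\subseteq\{z_r(x,y)\cdot_rw:\ |w|\le C/r\}.
\end{equation}
From \eqref{qi} and \eqref{cells} we get $\#B(x,r)\asymp r^D$ for $r\ge1$.
Thus \emph{condition \eqref{summable} holds if and only if $\Gamma$ has
polynomial growth of degree $D<s$}. We assume this from now on.

The operator $L$ is then bounded on $\ell^2(V)$ and on $\ell^\infty(V)$, and
$u'=-Lu$ is solved by $P_t=e^{-tL}$. The kernel $p_t(x,y)$ of $P_t$ is
symmetric and $G$-invariant. It is the transition function of the Markov chain
$(Y_t)$ with jump rates $J$. Put
\[
  \alpha\defeq s-D,\qquad\alpha_0\defeq\min\{\alpha,1\},
\]
and, for $t\ge e$ and $r\ge1$,
\begin{equation}\label{scales}
  a=a(t)\defeq\begin{cases}t^{1/\alpha},&\alpha<2,\\ \sqrt{t\ln t},&\alpha=2,\\
  \sqrt t,&\alpha>2,\end{cases}
  \qquad
  \phi(r)\defeq\begin{cases}r^\alpha,&\alpha<2,\\ r^2/\ln(er),&\alpha=2,\\
  r^2,&\alpha>2.\end{cases}
\end{equation}
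Then $\phi(a)\asymp t$, and for $1\le r\le r'$,
\begin{equation}\label{phi}
  \Bigl(\frac{r'}r\Bigr)^{\alpha_0}\le\frac{\phi(r')}{\phi(r)}\le\Bigl(\frac{r'}r\Bigr)^2,
  \qquad
  \sum_{1\le2^i\le r}2^{i(2-\alpha)}\asymp\frac{r^2}{\phi(r)}.
\end{equation}
Let $T_j(R)=\max_x\sum_{y\in B(x,R)}J(x,y)d(x,y)^j$. Summation over dyadic
shells gives, for $R\ge1$,
\begin{equation}\label{tails}
  \sum_{y\notin B(x,R)}J(x,y)\le CR^{-\alpha},\qquad
  T_j(R)\le C\sum_{1\le2^i\le R}2^{i(j-\alpha)}.
\end{equation}

Since $J$ is defined through the graph distance, we need Pansu's theorem
\cite{Pan} on the asymptotic shape of balls, and we need it with a rate. For
Cayley graphs of nilpotent groups a rate is due to Breuillard and Le Donne
\cite{BLD}. The next two lemmas follow the same strategy for $\Gamma$.

\begin{lemma}\label{le:products}
Let $C_*\ge1$, $m\in\NN$ and $\max\{1,m^2/C_*\}\le r\le\infty$. Suppose that
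$v_i\in N_1$ and $w_i\in N$ satisfy $|v_i|\le C_*/m$ and
$|w_i-v_i|\le C_*/m^2$ for $1\le i\le m$. Then
\[
  w_1\cdot_r\ldots\cdot_rw_m=v_1*\dots*v_m+\rmO(1/m),
\]
with a constant that depends only on $N$ and $C_*$.
\end{lemma}

\begin{proof}
We may assume that $m$ is large. Let $\bar w_i$ and $\bar v_i$ be the partial
products and $e_i=|\bar w_i-\bar v_i|$. The $\bar v_i$ are bounded, since their
Carnot--Carath\'eodory norms are. As long as $e_{i-1}\le1$ we have
$\bar w_i=\bar w_{i-1}*v_i+\rmO(m^{-2})$. On bounded sets the derivative of
$z\mapsto z*v_i$ is $I+\rmO(1/m)$. Hence $e_i\le(1+C/m)e_{i-1}+C/m^2$, and
induction gives $e_i=\rmO(1/m)$ for all $i\le m$.
\end{proof}

\begin{lemma}\label{le:pansu}
Let $\beta=1/(2q)$. There is a Carnot--Carath\'eodory norm $|\cdot|_\Gamma$
such that
\[
  \bigl|d(x,y)-|\xi(x,y)|_\Gamma\bigr|\le Cd(x,y)^{1-\beta},\qquad x,y\in V.
\]
\end{lemma}

\begin{proof}
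Let $S\subseteq N_1$ consist of the vectors $\xi^{(1)}(x,y)/d(x,y)$, where $x$
and $y$ lie in the same orbit and $1\le d(x,y)\le n$. This set is finite and
symmetric. A path $x_0,\dots,x_k$ with $k\ge n$ has $x_j=gx_i$ for some
$g\in G$ and $0\le i<j\le n$. Delete the part between $x_i$ and $x_j$ and apply
$g^{-1}$ to the subsequent part. The length drops by $j-i$, and the total
increment of $\xi^{(1)}$ changes by an element of $(j-i)\conv(S\cup\{0\})$. By
iteration, $\xi^{(1)}(x,y)$ lies within bounded distance of
$d(x,y)\conv(S\cup\{0\})$. Since $\Lambda$ is cocompact, it follows that $S$
spans $N_1$. So $\conv S$ is the unit ball of a norm $\|\cdot\|$, and
\begin{equation}\label{ab1}
  \|\xi^{(1)}(x,y)\|\le d(x,y)+C.
\end{equation}
Conversely, for all $x\in V$ and $v\in N_1$ there is $y\in V$ with
\begin{equation}\label{ab2}
  d(x,y)\le\|v\|+C,\qquad|\xi^{(1)}(x,y)-v|\le C.
\end{equation}
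To see this, write $v=\sum_{e\in S}c_ee$ with $c_e\ge0$ and $\sum c_e=\|v\|$.
For each $e=\xi^{(1)}(x_e,y_e)/d(x_e,y_e)$ in turn, walk at most $n$ steps to
the orbit of $x_e$, and then follow $\lfloor c_e/d(x_e,y_e)\rfloor$ translates
of a geodesic from $x_e$ to $y_e$.

Let $|\cdot|_\Gamma$ be the Carnot--Carath\'eodory norm of $\|\cdot\|$. By
\eqref{qi} we need only consider distant $x$ and $y$. First let $r=d(x,y)$ and
$m=\lceil\sqrt r\,\rceil$. Cut a geodesic at $x=x_0,\dots,x_m=y$ into pieces of
length at most $m$. By \eqref{qi}, Lemma~\ref{le:products} applies to
$w_i=z_r(x_{i-1},x_i)$ and $v_i=w_i^{(1)}$, and \eqref{ab1} gives
$\sum\|v_i\|\le1+C/m$. With \eqref{ccholder} we obtain
$|z_r(x,y)|_\Gamma\le1+Cm^{-1/q}$, which is one half of the claim.

Now let $r=|\xi(x,y)|_\Gamma$, $m=\lceil\sqrt r\,\rceil$ and $z=z_r(x,y)$.
Subdividing an almost optimal factorization, we can write $z=z_1*\dots*z_m$
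with $|z_i|_\Gamma\le(1+1/m)/m$. Put $v_i=z_i^{(1)}$. By \eqref{ab2} there are
vertices $x=x_0,x_1,\dots,x_m$ with $d(x_{i-1},x_i)\le r\|v_i\|+C$ and
$\xi^{(1)}(x_{i-1},x_i)=rv_i+\rmO(1)$. Lemma~\ref{le:products}, applied to the
$z_i$ with the product $*$ and to the $z_r(x_{i-1},x_i)$ with the product
$\cdot_r$, shows that both $z$ and $z_r(x,x_m)$ equal
$v_1*\dots*v_m+\rmO(1/m)$. Hence $z_r(x_m,y)=\rmO(1/m)$, and
$d(x_m,y)\le Crm^{-1/q}$ by \eqref{qi}. Since $d(x,x_m)\le r+Cm$, we get
$d(x,y)\le r+Cr^{1-\beta}$.
\end{proof}

The continuous counterpart of $J$ is the even measure
\[
  \nu(\rd w)\defeq\kappa^{-1}|w|_\Gamma^{-s}\,\rd w .
\]

\begin{lemma}\label{le:riemann}
Let $0<\eta\le c_1\le c_2\le1/\eta$, $r\ge1$ and $\varphi\in C^1(N)$. Then
\[
  r^\alpha\sum_{y:\,c_1r<d(x,y)\le c_2r}J(x,y)\varphi\bigl(z_r(x,y)\bigr)
  =\int_{c_1<|w|_\Gamma\le c_2}\varphi\,\rd\nu+\rmO(r^{-\beta}).
\]
The constant depends only on $\eta$ and on the $C^1$-norm of $\varphi$ on a
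compact set determined by $\eta$.
\end{lemma}

\begin{proof}
Let $r$ be large. The sum is the integral of the function that equals
$\kappa^{-1}(d(x,y)/r)^{-s}\varphi(z_r(x,y))$ on $\Omega_r(x,y)$, taken over the
cells concerned. If $w\in\Omega_r(x,y)$ and either $w$ or $d(x,y)/r$ is
bounded, then $w=z_r(x,y)+\rmO(1/r)$ and
$|w|_\Gamma=d(x,y)/r+\rmO(r^{-\beta})$, by \eqref{cells}, \eqref{ccholder} and
Lemma~\ref{le:pansu}. So the two integrands differ by $\rmO(r^{-\beta})$. The two
domains differ by a set of volume $\rmO(r^{-\beta})$, because the volume of
$\{|w|_\Gamma\le R\}$ is proportional to $R^D$.
\end{proof}

The group $G$ is unimodular, since it has a compact open normal subgroup. Let
$1/\mu_i$ be the Haar measure of the stabilizer of $o_i$, normalized so that
$\sum\mu_i=1$. Then
\begin{equation}\label{unfold}
  \sum_{x\in V}f(x)=\sum_i\mu_i\int_Gf(go_i)\,\rd g.
\end{equation}
We call $\sum_i\mu_i\psi(o_i)$ the \emph{mean} of a $G$-invariant function
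$\psi$ on $V$. If $H(x,y)$ is $G$-invariant, antisymmetric and summable in $y$,
then $\sum_yH(\cdot,y)$ has mean zero; this follows from \eqref{unfold} and the
substitution $g\mapsto g^{-1}$. In particular, $L$ maps invariant functions to
invariant functions of mean zero. By the maximum principle its kernel on this
$n$-dimensional space consists of the constants. Counting dimensions, we find
that
\begin{equation}\label{poisson}
  \text{every invariant $\psi$ of mean zero equals $L\chi$ for an invariant $\chi$.}
\end{equation}

For $j=1,2$ define the truncated moments
\begin{align*}
  b_j(x,R)&=\sum_{y\in B(x,R)}J(x,y)\,\xi^{(j)}(x,y),\\
  A(x,R)&=\frac12\sum_{y\in B(x,R)}J(x,y)\,\xi^{(1)}(x,y)\otimes\xi^{(1)}(x,y).
\end{align*}
By antisymmetry, $b_j(\cdot,R)$ has mean zero. We remove the first moment by a
version of the harmonic realization of a periodic graph; cf.\ \cite{KS,IKN}.

\begin{lemma}\label{le:moments}
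The $\chi_i$ can be chosen so that $b_1(x,R)=\rmo(R^{1-\alpha})$ as
$R\to\infty$. If $\alpha=2$, then moreover $b_2(x,R)=\rmO(1)$ and
$A(x,R)=2A\ln R+\rmO(1)$, where
\begin{equation}\label{Acrit}
  A\defeq\frac14\int_{1<|w|_\Gamma\le e}w^{(1)}\otimes w^{(1)}\,\nu(\rd w).
\end{equation}
\end{lemma}

\begin{proof}
Since $\nu$ is even, Lemma~\ref{le:riemann} with $\varphi(w)=w^{(j)}$ gives
\begin{equation}\label{shell}
  b_j(x,R')-b_j(x,R)=\rmO(R^{j-\alpha-\beta}),\qquad1\le R\le R'\le2R,
\end{equation}
for any choice of the $\chi_i$. If $\alpha<1$, summation proves the first
claim. If $\alpha\ge1$, then $b_1(x,R)=b_1(x,\infty)+\rmO(R^{1-\alpha-\beta})$,
where the limit has mean zero. Start with $\chi_i=0$ and solve
$L\chi=b_1(\cdot,\infty)$ by \eqref{poisson}. Passing to $\chi_i=\chi(o_i)$ adds
$\chi(y)-\chi(x)$ to $\xi^{(1)}(x,y)$, and so makes the limit vanish.

Let $\alpha=2$. Then \eqref{shell} shows that $b_2$ is bounded. The measure
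$w^{(1)}\otimes w^{(1)}\nu(\rd w)$ is dilation invariant, so
Lemma~\ref{le:riemann} gives $A(x,R')-A(x,R)=2A\ln(R'/R)+\rmO(R^{-\beta})$ for
$R\le R'\le2R$. Summation finishes the proof.
\end{proof}

We fix such $\chi_i$ for the rest of the paper. If $\alpha>2$, we put
\begin{equation}\label{Adiff}
  A\defeq\sum_i\mu_iA(o_i,\infty).
\end{equation}
In both \eqref{Acrit} and \eqref{Adiff}, $A$ is positive definite.

Fix a base vertex $o$. For a function $f$ on $N$ write $f_r(x)=f(z_r(o,x))$.
As there are finitely many orbits, all estimates below are uniform in $o$. The
symbol $\|f\|_*$ stands for a continuous seminorm on $\cS$, which may change
from line to line.

\begin{lemma}\label{le:taylor}
Let $f\in\cS$, $1\le R\le r$ and $z=z_r(o,x)$. Then
\begin{multline*}
  \sum_{y\in B(x,R)}J(x,y)\bigl(f_r(y)-f_r(x)\bigr)\\
  =\frac1rX^r_{b_1(x,R)}f(z)+\frac1{r^2}\bigl(X_{b_2(x,R)}+\Delta_{A(x,R)}\bigr)f(z)
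  +\rmO\Bigl(\frac{T_3(R)}{r^3}\|f\|_*\Bigr).
\end{multline*}
In particular, the modulus of this sum is at most
$C\bigl(|b_1(x,R)|/r+T_2(R)/r^2\bigr)\|f\|_*$.
\end{lemma}

\begin{proof}
Let $y\ne x$, $w=z_r(x,y)$ and $h=d(x,y)/r\in[1/r,1]$. Then
$f_r(y)=f(z\cdot_rw)$ and $|w^{(j)}|\le Ch^j$. The $k$th derivative of
$\tau\mapsto f(z\cdot_r\tau w)$ is $((X^r_w)^kf)(z\cdot_r\tau w)$. The field
$X^r_w$ is linear in $w$, and its coefficients are polynomials in $z$ and
$1/r$. Hence Taylor's formula gives
\[
  f_r(y)-f_r(x)=\bigl(X^r_{w^{(1)}}+X_{w^{(2)}}+\tfrac12X_{w^{(1)}}^2\bigr)f(z)
  +\rmO(h^3\|f\|_*).
\]
Multiply by $J(x,y)$ and sum over $y$.
\end{proof}

The bounds in the next theorem are of a known type. The proof uses the
pseudo-Poincar\'e and Nash inequalities, as in \cite{VSC,SCZheng,MSC}.

\begin{theorem}\label{th:bounds}
For $t\ge e$, $u>0$, $r\ge1$ and $x,y,y'\in V$,
\begin{gather}
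  \PP_x\bigl(Y\text{ leaves }B(x,r)\text{ by time }u\bigr)\le Cu/\phi(r),
  \label{exit}\\
  p_u(x,y)\le C(t/u)^Ma(t)^{-D}\qquad\text{if }u\le t,\label{diag}\\
  |p_t(x,y)-p_t(x,y')|\le Ca(t)^{-D}\bigl(d(y,y')/a(t)\bigr)^{\alpha_0/2}.
  \label{holder}
\end{gather}
\end{theorem}

\begin{proof}
The total jump rate is bounded, so in \eqref{exit} we may take $r$ large. Let
$o=x$, and choose $f\in C_c^\infty(N)$ with $0\le f\le1=f(0)$ and with support so
small that $f_r$ vanishes outside $B(x,r)$. Lemmas~\ref{le:moments}
and~\ref{le:taylor}, together with \eqref{phi} and \eqref{tails}, give
$\|Lf_r\|_\infty\le C/\phi(r)$. Dynkin's formula now yields \eqref{exit}.

For $f\in\ell^2(V)$ let $\cE(f)=(Lf,f)$ and
\[
  \Theta_f(y,y')^2=\int_G|f(gy)-f(gy')|^2\,\rd g,\qquad
  \omega(r)=\max_{d(y,y')\le r}\Theta_f(y,y').
\]
Then $\Theta_f$ is a $G$-invariant pseudometric, and \eqref{unfold} gives
$2\cE(f)=\sum_{i,y}\mu_iJ(o_i,y)\Theta_f(o_i,y)^2$. Choose $M$ so that every
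annulus $\{x:2r\le d(y,x)\le(M-1)r\}$ with $r\ge1$ has at least $r^D$ vertices.
Let $\cE_j$ be the part of the last sum with $2^j\le d(o_i,y)\le M2^j$, so that
$\sum_j\cE_j\le C\cE(f)$. If $d(y,y')\le2^j$, average the inequality
$\Theta_f(y,y')^2\le2\Theta_f(y,x)^2+2\Theta_f(y',x)^2$ over the annulus with
$r=2^j$. This gives $\omega(2^j)^2\le C2^{j\alpha}\cE_j$. For $2^j\le r$ we have
$\omega(r)\le2r2^{-j}\omega(2^j)$ by cutting a geodesic, and hence
$2^{j(2-\alpha)}\omega(r)^2\le Cr^2\cE_j$. Summing over $j$ and using
\eqref{phi}, we arrive at
\begin{equation}\label{poincare}
  \omega(r)^2\le C\phi(r)\cE(f).
\end{equation}

Let $\bar f(x)$ be the average of $f$ over $B(x,r)$. By Jensen's inequality and
\eqref{unfold}, $\|f-\bar f\|_2\le\omega(r)$. Also
$\|\bar f\|_2^2\le\|\bar f\|_\infty\|\bar f\|_1\le Cr^{-D}\|f\|_1^2$. Therefore
\[
  \|f\|_2^2\le C'\phi(r)\cE(f)+C'r^{-D}\|f\|_1^2,\qquad r\ge1,
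\]
with some $C'\ge1$. Take $f=p_u(x,\cdot)$ and define $r=r(u)\ge1$ by
$\|f\|_2^2=2C'r^{-D}$. Since $\frac{\rd}{\rd u}\|f\|_2^2=-2\cE(f)$, we obtain
$\phi(r)r'/r\ge c$. Integration and \eqref{phi} give $\phi(r(u))\ge cu$. By the
Cauchy--Schwarz inequality, $p_t(x,y)\le Ca(t)^{-D}$. This implies
\eqref{diag}, because $a(t)/a(u)\le(t/u)^{1/\alpha_0}$ for $e\le u\le t$ and
$p_u\le1$ for $u<e$.

Finally, let $f_i=p_{t/2}(o_i,\cdot)$. The spectral theorem gives
$\cE(f_i)\le Ct^{-1}p_{t/2}(o_i,o_i)\le Ct^{-1}a^{-D}$. By the Cauchy--Schwarz
inequality, \eqref{unfold} and \eqref{poincare}, for $y\ne y'$,
\begin{align*}
  |p_t(x,y)-p_t(x,y')|^2
  &\le p_t(x,x)\sum_{x'}|p_{t/2}(x',y)-p_{t/2}(x',y')|^2\\
  &=p_t(x,x)\sum_i\mu_i\Theta_{f_i}(y,y')^2
  \le Ca^{-2D}\phi\bigl(d(y,y')\bigr)/t.
\end{align*}
This proves \eqref{holder} if $d(y,y')\le a$. Otherwise it follows from
\eqref{diag}.
\end{proof}

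\section{Diffusion and superdiffusion for the Mellin transform on a
quasi-transitive graph}
\label{sec:asymp}

\noindent
We treat distances of the order of $a$ first, then very large distances, and
then the region in between. The limiting generator is
\begin{equation}\label{generator}
  \cA f(z)\defeq\begin{cases}
    \displaystyle\frac12\int_N\bigl[f(z*w)+f(z*(-w))-2f(z)\bigr]\nu(\rd w),&\alpha<2,\\[2ex]
    \Delta_Af(z),&\alpha\ge2,
  \end{cases}
\end{equation}
with $A$ from \eqref{Acrit} or \eqref{Adiff}. By Hunt's theorem \cite{Hunt}
there is a symmetric L\'evy process $(Z_\tau)$ on $(N,*)$, unique in law and
started at $0$, whose semigroup $Q_\tau f(z)=\mathbb Ef(z*Z_\tau)$ on $C_0(N)$
has a generator that extends $\cA$. For $\alpha\ge2$ this is the semigroup of
Theorem~\ref{th:heat}. For $\alpha<2$, uniqueness shows that $Z_\tau$ has the
law of $\delta_{\tau^{1/\alpha}}Z_1$.

When $\alpha\ge2$ we measure errors by
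\[
  \eps\defeq ta^{-\alpha}=\begin{cases}1/\ln t,&\alpha=2,\\ t^{1-\alpha/2},&\alpha>2,\end{cases}
  \qquad\ell\defeq\ln\frac1\eps .
\]
This notation allows us to treat the critical and the diffusive case together.

\begin{lemma}\label{le:clt}
For $f\in\cS$ we have $\|P_tf_a-(Q_1f)_a\|_\infty\to0$ as $t\to\infty$. If
$\alpha\ge2$, this norm is at most $C\eps^\sigma\|f\|_*$, where $C$ and
$\sigma>0$ do not depend on $f$.
\end{lemma}

\begin{proof}
\emph{The case $\alpha<2$.} Let first $f\in C_c^\infty(N)$, $z=z_a(o,x)$ and
$\eta\in(0,1)$. In $-tLf_a(x)$, the terms with $d(x,y)\le\eta a$ contribute
$\rmo(1)+\rmO(\eta^{2-\alpha})$, by Lemmas~\ref{le:moments}
and~\ref{le:taylor}. Those with $d(x,y)>a/\eta$ contribute
$\rmO(\eta^\alpha)$. To the remaining terms apply Lemma~\ref{le:riemann} with
$\varphi(w)=f(z\cdot_aw)-f(z)$. For bounded $w$ this function vanishes unless
$z$ lies in a bounded set, so these terms contribute
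\[
  \int_{\eta<|w|_\Gamma\le1/\eta}\bigl(f(z*w)-f(z)\bigr)\nu(\rd w)+\rmo(1),
\]
uniformly in $x$. Letting $t\to\infty$ and then $\eta\to0$, we get
$\|tLf_a+(\cA f)_a\|_\infty\to0$. By the Trotter--Kurtz theorem
\cite[Theorem~1.6.1]{EK}, such convergence of generators on a core implies the
asserted convergence of the semigroups on $C_0(N)$.

It remains to see that $C_c^\infty(N)$ is a core. Restricting $\nu$ to
$\{|w|_\Gamma\le1\}$ changes $\cA$ by a bounded operator. The resulting process
has bounded jumps and therefore moments of all orders. As $*$ is polynomial,
its semigroup preserves $\cS$. So $\cS$ is a core
\cite[Proposition~1.3.3]{EK}, and so is its dense subspace $C_c^\infty(N)$.

\emph{The case $\alpha\ge2$.} We construct a linear map $f\mapsto\tilde f$ from
$\cS$ to $\ell^\infty(V)$ with
\begin{equation}\label{corrected}
  \|\tilde f-f_a\|_\infty+\|tL\tilde f+(\cA f)_a\|_\infty\le C\eps^\sigma\|f\|_*.
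\end{equation}
Use Lemma~\ref{le:taylor} with $R=r=a$. The term with $b_1$ and the jumps
longer than $a$ contribute $\rmO(\eps\|f\|_*)$ to $-tLf_a$, and $tT_3(a)/a^3$ is
bounded by a positive power of $\eps$. If $\alpha=2$, then $t/a^2=\eps$, and
Lemma~\ref{le:moments} gives $\eps b_2(x,a)=\rmO(\eps)$ and
$\eps A(x,a)=A+\rmO(\eps(1+\ell))$. So \eqref{corrected} holds with
$\tilde f=f_a$.

If $\alpha>2$, then $b_2(x,a)$ and $A(x,a)$ are within $\rmO(\eps)$ of their
limits. Thus
\[
  -tLf_a(x)=(\cA_xf)_a(x)+\rmO(\eps^\sigma\|f\|_*),\qquad
  \cA_x\defeq X_{b_2(x,\infty)}+\Delta_{A(x,\infty)}.
\]
The invariant function $x\mapsto\cA_x$ takes values in a finite-dimensional
space of differential operators and has mean $\cA$. By \eqref{poisson} there is
an invariant function $x\mapsto\cB_x$ with values in that space such that
$(L\cB)_x=\cA_x-\cA$. Put $\psi(x)=(\cB_xf)_a(x)$. Since
\[
  |(\cB_yf)_a(y)-(\cB_yf)_a(x)|\le C\|f\|_*\,d(x,y)/a,
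\]
we have $L\psi(x)=((\cA_x-\cA)f)_a(x)+\rmO(\|f\|_*/a)$. Hence
$\tilde f=f_a+\psi/t$ satisfies \eqref{corrected}, possibly with a smaller
$\sigma$.

By Theorem~\ref{th:heat}, the operators $Q_\tau$, $0\le\tau\le1$, are
equicontinuous on $\cS$, and $\tau\mapsto Q_\tau f$ is continuously
differentiable in $\cS$. By \eqref{corrected},
\[
  \frac{\rd}{\rd\tau}P_{t(1-\tau)}\widetilde{Q_\tau f}
  =P_{t(1-\tau)}\Bigl(tL\widetilde{Q_\tau f}+\widetilde{\cA Q_\tau f}\Bigr)
  =\rmO(\eps^\sigma\|f\|_*)
\]
in $\ell^\infty(V)$. Integration over $[0,1]$ completes the proof.
\end{proof}

\begin{proposition}\label{pr:llt}
The law of $Z_1$ has a density $F\in C_0(N)$, and
\[
  \sup_{x,y\in V}\bigl|\kappa^{-1}a^Dp_t(x,y)-F\bigl(z_a(x,y)\bigr)\bigr|\to0,
  \qquad t\to\infty.
\]
If $\alpha\ge2$, the supremum is $\rmO(\eps^\sigma)$ for some $\sigma>0$.
\end{proposition}

\begin{proof}
Let $\varphi\in C_c^\infty(N)$ be a probability density, and put
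$\varphi^h=h^{-D}\varphi\circ\delta_{1/h}$ for $1/a\le h\le1$. The function
$(\varphi^h)_a$ is supported in $B(o,Cha)$. By \eqref{cells} with $r=ha$, its
sum over $V$ is $\kappa^{-1}a^D(1+\rmO(1/(ha)))$. So \eqref{diag} and
\eqref{holder} give
\begin{equation}\label{mollify}
  \kappa^{-1}a^Dp_t(o,x)=P_t(\varphi^h)_a(x)+\rmO\bigl(h^{\alpha_0/2}+1/(ha)\bigr).
\end{equation}

If $\alpha\ge2$, then $Q_1\varphi^h=F+\rmO(h)$ uniformly, since $F\in\cS$ is
even. Also $\|\varphi^h\|_*\le Ch^{-M}$. By Lemma~\ref{le:clt} the supremum is
$\rmO(h^{\alpha_0/2}+1/(ha)+\eps^\sigma h^{-M})$. Choose for $h$ a small positive
power of $\eps$.

If $\alpha<2$, fix $h$ and let $t\to\infty$ in \eqref{mollify}. Every point of
$N$ is a limit of points $z_a(o,x)$, so Lemma~\ref{le:clt} shows that
$\|Q_1\varphi^h-Q_1\varphi^{h'}\|_\infty\le Ch^{\alpha_0/2}$ for $h'\le h$. Thus
$Q_1\varphi^h$ converges uniformly to some $F\in C_0(N)$ as $h\to0$. It also
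converges weakly to the law of $-Z_1$, which is the law of $Z_1$. The claim now
follows from \eqref{mollify} and Lemma~\ref{le:clt}.
\end{proof}

At large distances the solution is produced by a single jump. To prove this we
separate long from short jumps, a standard device; cf.\ \cite{Nag,BGK}. Here
and in Lemma~\ref{le:cross} we use an elementary bound: an entry of a product
of non-negative symmetric matrices is at most the largest entry of any one
factor times the largest row sums of the others.

\begin{proposition}\label{pr:jump}
Write $\rho=d(x,y)$. There is $C_0>0$ such that $p_t(x,y)\sim t\rho^{-s}$ along
every sequence of triples $(t,x,y)$ that satisfies one of the following
conditions:
\begin{itemize}
\item[(a)] $\alpha<2$, $t\ge e$ and $\rho/a\to\infty$;
\item[(b)] $\alpha\ge2$, $t\to\infty$ and $\rho\ge C_0a\sqrt\ell$;
\item[(c)] $t>0$ is bounded and $\rho\to\infty$.
\end{itemize}
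\end{proposition}

\begin{proof}
Let $R$ be $\sqrt{a\rho}$, $a/\sqrt\ell$ and $\sqrt\rho$ in the three cases.
Eventually $1\le R\le\rho/2$. Call a jump \emph{long} if its length exceeds
$R$. Let $J_R$ be the matrix of the rates of long jumps, and let
$\lambda\le CR^{-\alpha}$ be its largest row sum. In all cases $t\lambda\to0$ and
$t/\phi(\rho)\to0$; in case (b) note that $tR^{-\alpha}=\eps\ell^{\alpha/2}$.

Let $\hat P_u$ be the semigroup of the chain killed at its first long jump. Its
kernel $\hat p_u\le p_u$ is symmetric, and its row sums lie in
$[1-u\lambda,1]$. Conditioning on the times of the long jumps gives
\begin{equation}\label{expansion}
  P_t=\sum_{k\ge0}\ \int_{u_0+\dots+u_k=t}
  \hat P_{u_0}J_R\hat P_{u_1}\cdots J_R\hat P_{u_k}\,\rd u_1\cdots\rd u_k,
\end{equation}
where the $k$th simplex has volume $t^k/k!$.

A path without long jumps that moves further than $2jR$ has to leave $j$
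successive balls of radius $R$. By \eqref{exit} and the strong Markov property,
\begin{equation}\label{iterate}
  \sum_{y'\notin B(x',2jR)}\hat p_u(x',y')\le\bigl(Cu/\phi(R)\bigr)^j.
\end{equation}
For $u\le c\phi(R)$ the right-hand side is at most $e^{-3j}$. With the
semigroup property this gives, for all $u>0$,
\begin{equation}\label{expmoment}
  \sum_{y'}\hat p_u(x',y')e^{d(x',y')/R}\le Ce^{Cu/\phi(R)}.
\end{equation}
Write $\hat P_u=\hat P_{u/2}^2$ and use
$e^{d(x',y')/(2R)}\le e^{d(x',x'')/R}+e^{d(x'',y')/R}$. It follows that
\begin{equation}\label{exppoint}
  \hat p_u(x',y')e^{d(x',y')/(2R)}\le Ce^{Cu/\phi(R)}\sup p_{u/2}.
\end{equation}

Split the $(x,y)$ entry of \eqref{expansion} as $\Sigma_0+\Sigma_1+\Sigma_2$.
In $\Sigma_0$ the long jumps have total length at most $\rho/2$. The remaining
terms form $\Sigma_1$ if $k=1$ and $\Sigma_2$ if $k\ge2$.

In $\Sigma_0$ the factors $\hat P_{u_i}$ cover a total distance of at least
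$\rho/2$. Apply \eqref{exppoint} and \eqref{diag} to a factor with
$u_i\ge t/(k+1)$, and \eqref{expmoment} to the others. In cases (a) and (b) we
get
\[
  \Sigma_0\le a^{-D}e^{Ct/\phi(R)-\rho/(4R)}\sum_{k\ge0}
  \frac{(t\lambda)^k}{k!}C^{k+1}(k+1)^M
  \le Ca^{-D}e^{Ct/\phi(R)-\rho/(4R)}.
\]
In case (a) the exponent is $\rmo(1)-\frac14\sqrt{\rho/a}$, while
$t\rho^{-s}=a^{-D}(\rho/a)^{-s}$. In case (b) it is at most
$C\ell-\frac14\sqrt\ell\,\rho/a$ by \eqref{phi}, while
$t\rho^{-s}=a^{-D}e^{-\ell}(\rho/a)^{-s}$. In both cases
$\Sigma_0=\rmo(t\rho^{-s})$, provided that $C_0$ is large. In case (c) use
$p_u\le1$ instead of \eqref{diag}. The terms with $k\ge1$ then add up to
$\rmO(te^{-\sqrt\rho/4})$, and the term with $k=0$ is bounded by
\eqref{iterate} with $j=\lceil\sqrt\rho/2\rceil-1$. Again
$\Sigma_0=\rmo(t\rho^{-s})$.

In $\Sigma_2$ one of the $k$ long jumps is longer than $\rho/(2k)$, so
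\[
  \Sigma_2\le\sum_{k\ge2}\frac{t^k}{k!}\,k\Bigl(\frac{2k}\rho\Bigr)^s\lambda^{k-1}
  =\rmo(t\rho^{-s}).
\]
Finally,
\[
  \Sigma_1=\int_0^t\sum_{d(x',y')>\rho/2}
  \hat p_u(x,x')\,d(x',y')^{-s}\,\hat p_{t-u}(y,y')\,\rd u.
\]
For fixed $\gamma>0$ the measure $\hat p_u(x,\cdot)$ gives $B(x,\gamma\rho)$ a
mass of at least $1-t\lambda-Ct/\phi(\gamma\rho)$, which tends to $1$. The same
holds at $y$. As $d(x',y')^{-s}\le2^s\rho^{-s}$ throughout the sum, we conclude
that $\Sigma_1\sim t\rho^{-s}$.
\end{proof}

For $\alpha\ge2$, Proposition~\ref{pr:llt} gives a small relative error only up
to a small multiple of $a\sqrt\ell$, and Proposition~\ref{pr:jump} starts at a
large multiple. We bridge the gap by cutting the time into $m$ equal parts. A
step of length $\rmO(a\sqrt{\ell/m})$ changes the Gaussian cost of the whole
journey by at most a factor $\eps^{-C/\sqrt m}$. For large $m$, the error
$\eps^\sigma$ from Proposition~\ref{pr:llt} absorbs this factor.

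\begin{lemma}\label{le:cross}
Let $\alpha\ge2$. Consider a sequence of triples $(t,x,y)$ with $t\to\infty$
such that $\rho=d(x,y)$ satisfies $\rho/(a\sqrt\ell)\to\zeta\in(0,\infty)$.
Then, with $z=z_a(x,y)$,
\[
  p_t(x,y)\sim\kappa a^{-D}F(z)+t\rho^{-s}.
\]
\end{lemma}

\begin{proof}
Take $\sigma\le1$ as in Proposition~\ref{pr:llt} and so small that
$a^{-1/2}=\rmO(\eps^\sigma)$. Let $C_1$ satisfy
$C_1^{-1}|\cdot|_\Gamma\le|\cdot|_A\le C_1|\cdot|_\Gamma$. Fix an integer $m\ge2$
with
\begin{equation}\label{choicem}
  \sqrt m>\max\Bigl\{\frac{4C_0}\zeta,\ \frac{8C_0C_1^2\zeta}\sigma,\
  \frac{16C_1^2\zeta}{C_0}\Bigr\}.
\end{equation}
From now on constants may depend on $m$ and $\zeta$, and $t$ is large. Put
$H=2C_0\sqrt{\ell/m}$, so that $aH<\rho/2$. Write $P_{t/m}=P'+P''$, where $P'$
keeps the entries with $d(x',y')\le aH$.

\emph{Step 1: the terms of $(P'+P'')^m$ that contain $P''$.}
We have $a(t/m)\sim a/\sqrt m$ and $\ell(t/m)\sim\ell$. So
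Proposition~\ref{pr:jump} shows that
\[
  P''(x',y')=(1+\rmo(1))\frac tm\,d(x',y')^{-s}
  \qquad\text{uniformly for }d(x',y')>aH.
\]
In particular, the entries of $P''$ are $\rmO(t\rho^{-s})$. Its row sums tend to
$0$ by \eqref{exit}. Hence the terms with two or more factors $P''$ are
$\rmo(t\rho^{-s})$. For $i<m$ the measure $(P')^i(x,\cdot)$ has mass
$1-\rmo(1)$ and is dominated by $p_{it/m}(x,\cdot)$. By \eqref{exit}, its mass
outside $B(x,\gamma\rho)$ tends to $0$ for each $\gamma>0$. The same holds at
$y$. So each of the $m$ terms with exactly one factor $P''$ is asymptotic to
$t\rho^{-s}/m$, and
\[
  p_t(x,y)=(P')^m(x,y)+(1+\rmo(1))\,t\rho^{-s}.
\]
It remains to show that $(P')^m(x,y)\sim\kappa a^{-D}F(z)$.

\emph{Step 2: both sides as integrals.}
For $(w_1,\dots,w_{m-1})\in N^{m-1}$ let $x_i$ be the vertex with
$w_i\in\Omega_a(x,x_i)$. Put $w_0=0$, $x_0=x$, $w_m=z$ and $x_m=y$. For
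$1\le i\le m$ let
\[
  v_i=(-w_{i-1})*w_i,\quad r_i=|v_i|_A,\quad
  \Phi_i=\kappa^{-1}a^DP'(x_{i-1},x_i),\quad\Psi_i=F_{1/m}(v_i).
\]
By \eqref{cells} and the semigroup property,
\begin{equation}\label{twointegrals}
  \kappa^{-1}a^D(P')^m(x,y)=\int_{N^{m-1}}\prod_i\Phi_i,\qquad
  F(z)=\int_{N^{m-1}}\prod_i\Psi_i.
\end{equation}
Let $U$ be the set where $|w_i|_A\le\ell$ for all $i$. If $\prod\Phi_i\ne0$, then
$d(x,x_i)\le maH$ and hence $|w_i|_A=\rmO(\sqrt\ell)$. So the first integrand
vanishes outside $U$. The integral of the second one outside $U$ is at most
\[
  \sum_{i=1}^{m-1}\|F_{1-i/m}\|_\infty\int_{|w|_A>\ell}F_{i/m}(w)\,\rd w
  \le Ce^{-c\ell^2}.
\]
This is $\rmo(F(z))$ by \eqref{gauss}, since $|z|_A^2=\rmO(\ell)$.

On $U$, \eqref{cells} and the polynomial form of the products give
$z_a(x_{i-1},x_i)=v_i+\rmO(\ell^M/a)$. By \eqref{ccholder} and
Lemma~\ref{le:pansu},
\begin{equation}\label{steps}
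  |v_i|_\Gamma=d(x_{i-1},x_i)/a+\rmo(1).
\end{equation}
Proposition~\ref{pr:llt} at time $t/m$ says that
$\kappa^{-1}a^Dp_{t/m}=F_\tau\circ z_a+\rmO(\eps^\sigma)$, where
$\tau=a(t/m)^2/a^2=1/m+\rmO(\eps)$. The derivatives of $F_\tau(w)$ in $\tau$ and
$w$ are bounded for $\tau$ near $1/m$. Hence, on $U$,
\begin{equation}\label{onestep}
  \kappa^{-1}a^Dp_{t/m}(x_{i-1},x_i)=\Psi_i+\rmO(e^{-\sigma\ell}).
\end{equation}

\emph{Step 3: comparison of the integrands on $U$.}
Let $\theta=|z|_A/2$, so that $\theta\le C_1\zeta\sqrt\ell$, and introduce the
weights
\[
  W_i=\exp\bigl(\theta^2/m-\theta r_i\bigr).
\]
The triangle inequality gives $\sum r_i\ge2\theta$. Since
$\theta^2=\rmO(\ell)$ and $\gamma$ is arbitrary in the lower bound of
\eqref{gauss},
\begin{equation}\label{weights}
  \prod_iW_i\le e^{-\theta^2}\le e^{\rmo(\ell)}F(z).
\end{equation}
The upper bound of \eqref{gauss}, maximized over $r_i$, gives
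$\Psi_ie^{\theta r_i}\le CC_\gamma\exp\bigl(\theta^2/((1-\gamma)m)\bigr)$ for every
$\gamma\in(0,1)$. Thus
\begin{equation}\label{Psibound}
  \Psi_i\le e^{\rmo(\ell)}W_i.
\end{equation}
We claim that, on $U$,
\begin{equation}\label{difference}
  |\Phi_i-\Psi_i|\le Ce^{-c\ell}W_i.
\end{equation}
If $d(x_{i-1},x_i)\le aH$, then $r_i\le2C_1H$ by \eqref{steps}. So
$\theta r_i\le\sigma\ell/2$ by \eqref{choicem}, and \eqref{difference} follows
from \eqref{onestep}. Otherwise $\Phi_i=0$ and $r_i\ge H/(2C_1)$. Then
$mr_i\ge16\theta$ by \eqref{choicem}, and $mr_i^2\ge C_0^2\ell/C_1^2$. Now
\eqref{gauss} with $\gamma=1/2$ gives
\[
  \Psi_i\le Ce^{-mr_i^2/8}\le Ce^{-mr_i^2/16}e^{-\theta r_i}\le Ce^{-c\ell}W_i,
\]
which proves the claim.

Expand $\prod_i(\Psi_i+(\Phi_i-\Psi_i))$ and use
\eqref{weights}--\eqref{difference}. Uniformly on $U$,
\[
  \Bigl|\prod_i\Phi_i-\prod_i\Psi_i\Bigr|\le e^{-c\ell+\rmo(\ell)}F(z).
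\]
The volume of $U$ is $\rmO(\ell^{D(m-1)})$. So the two integrals in
\eqref{twointegrals} differ by $\rmo(F(z))$.
\end{proof}

We can now put the three regions together.

\begin{theorem}\label{th:main}
Let $\Gamma$ be an infinite, connected, locally finite, quasi-transitive graph,
and let $s\in\RR$ be such that $\LM$ exists, i.e.\ \eqref{summable} holds. Then
$\Gamma$ has polynomial growth of some degree $D<s$. Let $\kappa$ and $z_r$ be
as in Section~\ref{sec:evolution}, let $a=a(t)$ be as in \eqref{scales}, and let
$F$ be the density at time $1$ of the process with generator
\eqref{generator}. Then $F$ is continuous and positive, and the kernel $p_t$ of
$e^{-t\LM}$ behaves as follows as $t\to\infty$, uniformly in $x,y\in V$.
\begin{itemize}
\item[(i)] If $D<s<D+2$, then $a=t^{1/(s-D)}$ and
\[
  p_t(x,y)=\bigl(1+\rmo(1)\bigr)\,\frac\kappa{a^D}F\bigl(z_a(x,y)\bigr).
\]
Moreover, $\kappa F(z)\sim|z|_\Gamma^{-s}$ as $z\to\infty$.
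\item[(ii)] If $s\ge D+2$, then
\[
  p_t(x,y)=\bigl(1+\rmo(1)\bigr)\biggl[\frac\kappa{a^D}F\bigl(z_a(x,y)\bigr)
  +\frac t{(a+d(x,y))^s}\biggr].
\]
Here $F$ is the heat kernel of $\Delta_A$. For $s=D+2$ we have
$a=\sqrt{t\ln t}$, and $A$ is given by \eqref{Acrit}. For $s>D+2$ we have
$a=\sqrt t$, and $A$ is given by \eqref{Adiff}.
\end{itemize}
\end{theorem}

\begin{proof}
The statement on growth was proved in Section~\ref{sec:evolution}. Write
$\rho=d(x,y)$.

(i) Let $\gamma\in(0,1/2)$. By Proposition~\ref{pr:jump}\,(a) there is
$R_\gamma$ such that
\begin{equation}\label{far}
  \bigl|a^Dp_t(x,y)(\rho/a)^s-1\bigr|\le\gamma
  \qquad\text{if }t\ge e\text{ and }\rho\ge R_\gamma a.
\end{equation}
Given $z$ with $|z|_\Gamma>R_\gamma$, choose vertices with $z_a(x,y)\to z$ as
$t\to\infty$. Then $\rho/a\to|z|_\Gamma$ by Lemma~\ref{le:pansu}, and
Proposition~\ref{pr:llt} turns \eqref{far} into
\begin{equation}\label{Ftail}
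  \bigl|\kappa F(z)|z|_\Gamma^s-1\bigr|\le\gamma.
\end{equation}
This gives the behaviour of $F$ at infinity. By scaling, the density of
$Z_{1/2}$ is positive outside a compact set. Its convolution square $F$ is
therefore positive everywhere.

For $\rho\ge2R_\gamma a$ and large $t$, the ratio of $p_t(x,y)$ to
$\kappa a^{-D}F(z_a(x,y))$ is $1+\rmO(\gamma)$, by \eqref{far}, \eqref{Ftail} and
Lemma~\ref{le:pansu}. For $\rho\le2R_\gamma a$, the point $z_a(x,y)$ stays in a
compact set, on which $F$ is bounded below. There the ratio tends to $1$
uniformly, by Proposition~\ref{pr:llt}. As $\gamma$ is arbitrary, (i) follows.

(ii) It suffices to prove the formula along sequences with $t\to\infty$ for
which $\rho/(a\sqrt\ell)$ has a limit $\zeta\in[0,\infty]$. Let $z=z_a(x,y)$. If
$\zeta=0$, then $F(z)\ge\eps^{\rmo(1)}$ by \eqref{gauss}. Both the error in
Proposition~\ref{pr:llt} and the term $t(a+\rho)^{-s}\le\eps a^{-D}$ are then
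negligible. If $\zeta>0$, then $a+\rho\sim\rho$, and the case $\zeta<\infty$ is
Lemma~\ref{le:cross}. If $\zeta=\infty$, then \eqref{gauss} gives
\[
  a^{-D}F(z)\le Ca^{-D}e^{-c(\rho/a)^2}
  =\rmo\bigl(a^{-D}e^{-\ell}(\rho/a)^{-s}\bigr)=\rmo(t\rho^{-s}),
\]
and Proposition~\ref{pr:jump}\,(b) applies.
\end{proof}

Together with Proposition~\ref{pr:jump}\,(c), the theorem determines $p_t(x,y)$
to leading order whenever $t+d(x,y)\to\infty$. On the standard lattices all its
ingredients are explicit.

\begin{corollary}\label{co:lattice}
Let $\Gamma$ be the nearest-neighbour graph on $\ZZ^D$ and let $s>D$. The
following hold as $t\to\infty$, uniformly in $x\in\ZZ^D$. If $s<D+2$, then
$p_t(0,x)\sim a^{-D}F(x/a)$, where
\[
  \int_{\RR^D}e^{iv\cdot w}F(w)\,\rd w
  =\exp\biggl(-\int_{\RR^D}\frac{1-\cos(v\cdot w)}{\|w\|_1^s}\,\rd w\biggr).
\]
If $s\ge D+2$, then
\[
  p_t(0,x)\sim\frac1{(4\pi\gamma_sa^2)^{D/2}}
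  \exp\biggl(-\frac{\|x\|_2^2}{4\gamma_sa^2}\biggr)+\frac t{(a+\|x\|_1)^s},
\]
where
\[
  \gamma_{D+2}=\frac{2^{D-1}}{(D+1)!}\qquad\text{and}\qquad
  \gamma_s=\frac12\sum_{y\ne0}\frac{y_1^2}{\|y\|_1^s}\quad\text{for }s>D+2.
\]
\end{corollary}

\begin{proof}
Take $G=\Lambda=\ZZ^D$ and $N=\RR^D$. Then $\kappa=1$, $\xi(x,y)=y-x$ and
$|\cdot|_\Gamma=\|\cdot\|_1$. For $s<D+2$ use the L\'evy--Khintchine formula. For
$s\ge D+2$, symmetry shows that $A=\gamma_sI$. For $s>D+2$ the value of
$\gamma_s$ is read off from \eqref{Adiff}. For $s=D+2$, \eqref{Acrit} and
homogeneity give
\[
  \gamma_{D+2}=\frac{D+2}4\int_{\|w\|_1\le1}w_1^2\,\rd w
  =\frac{D+2}4\cdot\frac{2^{D+1}}{(D+2)!}.\qedhere
\]
\end{proof}

\begin{remark}
For $D=2$ and $s>4$ one finds $\gamma_s=(\zeta(s-1)+2\zeta(s-3))/3$, where
$\zeta$ now denotes the Riemann zeta function. Since $F$ is bounded and the jump
term is at most $\eps a^{-D}$, Corollary~\ref{co:lattice} contains
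\cite[Theorem~4.7]{PartII}. At the value $s=4$, which is excluded there, the
solution on the square lattice that starts from a unit mass at the origin
satisfies
\[
  u_{x,y}(t)\sim\frac3{4\pi t\ln t}\exp\biggl(-\frac{3(x^2+y^2)}{4t\ln t}\biggr)
  +\frac t{\bigl(\sqrt{t\ln t}+|x|+|y|\bigr)^4},
\]
uniformly in $x,y\in\ZZ$.
\end{remark}

\begin{remark}
By Theorem~\ref{th:main}, $p_t(x,x)\sim\kappa F(0)a^{-D}$. For large $t$, the set
on which $p_t(x,\cdot)$ exceeds half of this value contains $B(x,ca)$ and is
contained in $B(x,Ca)$. So the width at half maximum is of order $a(t)$. In this
sense, on every infinite quasi-transitive graph on which it is defined, the
process is superdiffusive exactly when $D<s\le D+2$, and it is ballistic exactly
when $s=D+1$.
\end{remark}

\begin{remark}
Neither term in Theorem~\ref{th:main}\,(ii) can be dropped. By \eqref{gauss},
for each $\gamma>0$ the first term dominates where
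$|z_a(x,y)|_A^2\le(4-\gamma)\ell$, and the second dominates where
$|z_a(x,y)|_A^2\ge(4+\gamma)\ell$. On the square lattice the Gaussian
approximation therefore breaks down at
\[
  x^2+y^2\sim\begin{cases}
    \frac43\,t\ln t\,\ln\ln t,&s=4,\\[0.5ex]
    2(s-4)\gamma_s\,t\ln t,&s>4.
  \end{cases}
\]
Beyond this circle the solution depends, to leading order, only on $t$ and on
the graph distance $|x|+|y|$.
\end{remark}

\end{document}
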